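\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\newcommand{\Del}{\textsc{$H$-free Edge Deletion}}
\newcommand{\Com}{\textsc{$H$-free Edge Completion}}
\newcommand{\Edi}{\textsc{$H$-free Edge Editing}}
\newcommand{\SAT}{\textsc{3SAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Oh}{\mathcal{O}}

\title{A short proof of hardness of approximation\\
for $H$-free edge modification problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problems \Del{} and \Com{} ask for the fewest edge
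deletions, respectively additions, that leave a given graph with no induced copy
of $H$. Bliznets, Cygan, Komosa and Pilipczuk proved that if $H$ is
$3$-connected and has two or more non-edges, then neither problem has a
$\poly(\OPT)$-approximation in polynomial time unless $\mathrm{P}=\mathrm{NP}$,
or in time subexponential in $\OPT$ unless the Exponential Time Hypothesis fails.

Their proof consists of four reductions, two for each problem. We give a proof
with one reduction, which serves both problems and the editing problem as well.
The main step, excluding unintended copies of $H$, becomes a pigeonhole argument.
Any $|V(H)|$ vertices miss one of the $|V(H)|+1$ layers of the construction, and
without that layer the graph is glued from $H$-free pieces along at most two
vertices at a time.
\end{abstract}

\section{Introduction}

In a \emph{graph modification problem} the task is to bring a given graph into a
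prescribed class using few changes. This paper concerns the class of
\emph{$H$-free} graphs, those with no induced subgraph isomorphic to a fixed
graph $H$. Allowing edge deletions, edge additions, or both, gives the problems
\Del{}, \Com{}, and \Edi{}.

These problems have mostly been studied with the number $k$ of changes as a
parameter. Cai~\cite{Cai96} showed that branching solves them in time
$2^{\Oh(k)}\cdot|V(G)|^{\Oh(1)}$ on an input graph $G$. Aravind, Sandeep and
Sivadasan~\cite{ASS17} determined when they are NP-hard, and showed that in those
cases the Exponential Time Hypothesis (ETH) forbids improving the exponent to
$o(k)$.

Kernelization is more delicate, because a change that destroys one copy of $H$
may create another. Kratsch and Wahlstr\"om~\cite{KW13} found the first graph $H$
for which polynomial kernels are unlikely to exist. Cai and Cai~\cite{CC15}
settled the question for paths, cycles and $3$-connected graphs, and Marx and
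Sandeep~\cite{MS22} made progress towards a full classification.

\paragraph*{Our motivation and results.}
Bliznets, Cygan, Komosa and Pilipczuk~\cite{BCKP} showed that the same phenomenon
obstructs approximation. Their main theorem reads as follows.

\begin{theorem}[\cite{BCKP}]\label{thm:main}
Fix a $3$-connected graph $H$ having two or more non-edges, and let $\Pi$ be
\Del{} or \Com{}. If $\Pi$ has a $\poly(\OPT)$-approximation algorithm with
polynomial running time, then $\mathrm{P}=\mathrm{NP}$. If it has one with
running time $2^{o(\OPT)}\cdot|V(G)|^{\Oh(1)}$, then ETH fails.
\end{theorem}

Belova and Bliznets~\cite{BB22} later conjectured a classification of the
approximability of all three problems for graphs $H$ on at least five vertices,
and reduced their conjecture to finitely many graphs.

The only proof of Theorem~\ref{thm:main} that we know of is the original one; our
comparisons refer to its arXiv version. For deletion, it reduces \SAT{} to a
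\emph{sandwich} problem, in which only designated edges may be deleted, and then
reduces the sandwich problem to a gap problem. Each reduction has its own
argument, based on three disjoint paths, that no unintended copy of $H$ appears,
and the first also needs a distance estimate. Completion takes two further
reductions with different gadgets, including a clause gadget made of two copies
of $H$. Their verification is left to the reader as an adaptation of the deletion
case.

We prove the whole theorem with one construction and one check for unintended
copies. The proof applies unchanged to \Edi{}. Apart from the NP-hardness of
\SAT{} and the Sparsification Lemma, it is self-contained.

\paragraph*{Our techniques.}
Two observations account for the saving. The first is that the direction of the
changes is irrelevant. We build a graph $G$ with a small set $S$ of non-edges,
called \emph{switches}. If the input formula is satisfiable, then adding some of
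the switches makes $G$ $H$-free. Otherwise, every $H$-free graph on the same
vertices is far from $G$, even if changes to switches are free. So $G$ is a hard
instance of completion and $G+S$ is a hard instance of deletion.

The second is that it suffices to prove $H$-freeness with one layer of the graph
removed. The construction has $|V(H)|+1$ disjoint layers, so each copy of $H$
misses one of them. Removing any layer leaves a tree-like arrangement of gadgets,
and such an arrangement is $H$-free because $H$ has no separator of size at most
two. This handles all gadgets together, including those that create the gap, with
no analysis of paths or distances.

The gadgets themselves are not new. Our variable gadgets, clause gadgets and
chains are those of the deletion reduction in~\cite{BCKP}. Protecting a pair by
many attached near-copies of $H$ is also done there, following Cai and
Cai~\cite{CC15}. The symmetry behind the first observation is implicit in the
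definition of sandwich problems by Golumbic, Kaplan and Shamir~\cite{GKS95}.
Discarding one of several layers is familiar from Baker's
technique~\cite{Baker94}, and Lemma~\ref{lem:glue} is folklore. Locally tree-like
instances are also used by Gishboliner and Honest~\cite{GH26}, who prove
NP-hardness of the non-induced deletion problem.

\paragraph*{Outline.}
Section~\ref{sec:prelims} fixes notation and records two elementary facts about
$H$. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conc} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic graph definitions}

Graphs are finite and simple. A \emph{pair} is a set of two vertices, and its
\emph{status} in a graph is either edge or non-edge. For a set $T$ of non-edges,
$G+T$ is the graph obtained by adding them to $G$. A graph on three or more
vertices is \emph{$3$-connected} if it cannot be disconnected by removing at most
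two vertices.

Throughout, $H$ is a fixed $3$-connected graph with at least two non-edges, and
$h=|V(H)|$. Let $ab$ be a non-edge of $H$. There are at least three other
vertices, as otherwise removing them would separate $a$ from $b$, and they induce
a connected graph. Hence $h\geq 5$, the graph $H$ has at least three edges, and
\emph{some edge of $H$ is disjoint from some non-edge}.

Suppose that graphs $G_1$ and $G_2$ share at most two vertices and, if they share
two, give this pair the same status. Then we say that $G_1\cup G_2$ is obtained
by \emph{gluing}.

\begin{lemma}\label{lem:glue}
Gluing two $H$-free graphs gives an $H$-free graph.
\end{lemma}
\begin{proof}
Both $G_1$ and $G_2$ are induced subgraphs of their union. So an induced copy of
$H$ in the union has a vertex outside $G_1$ and a vertex outside $G_2$. The at
most two shared vertices separate these two, contrary to $3$-connectivity.
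\end{proof}

\subsection{Problems and approximation algorithms}

A \emph{solution} for an input graph is a set of pairs such that changing their
status makes the graph $H$-free. It must consist of edges in \Del{} and of
non-edges in \Com{}, and it is unrestricted in \Edi{}. We write $\OPT$ for the
least size of a solution. A \emph{$\poly(\OPT)$-approximation algorithm} returns
a solution of size at most $q(\OPT)\cdot\OPT$ for a fixed polynomial $q$. We may
assume that $q$ has positive integer coefficients.

\subsection{Satisfiability and Exponential Time Hypothesis}

An instance of \SAT{} is a CNF formula with $n$ variables and $m$ clauses, each
clause containing at most three literals.

\begin{hypothesis}[ETH~\cite{IP01}]
For some $\delta>0$, \SAT{} cannot be solved in time $\Oh(2^{\delta n})$.
\end{hypothesis}

We use the following standard consequence of the Sparsification Lemma.

\begin{theorem}[\cite{IPZ01}]\label{thm:sparse}
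If \SAT{} can be solved in time $\Oh(2^{\delta(n+m)})$ for every $\delta>0$, then
ETH fails.
\end{theorem}

\section{Hardness for $3$-connected $H$}\label{sec:main}

The following lemma is the only reduction in the proof.

\begin{lemma}\label{lem:main}
Given a \SAT{} instance $\varphi$ and an integer $N\geq 1$, one can construct, in
time polynomial in $n+m+N$, a graph $G$ and a set $S$ of at most $2n+3hm$
non-edges of $G$ such that:
\begin{itemize}
\item if $\varphi$ is unsatisfiable, then every $H$-free graph on $V(G)$ differs
from $G$ on more than $N$ pairs outside $S$;
\item if $\varphi$ is satisfiable, then $G+T$ is $H$-free for some
$T\subseteq S$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{gadget} is a set of $h$ vertices together with a copy of $H$ on these
vertices, called its \emph{pattern}. The pattern is a configuration to be
avoided:
\begin{equation}\label{eq:avoid}
\text{an $H$-free graph disagrees with the pattern of each gadget on some pair.}
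\tag{$*$}
\end{equation}
We create gadgets in three steps, and declare some of their pairs to be
\emph{switches}.

\begin{enumerate}
\item \emph{Variables and clauses.} Take disjoint gadgets, one for each variable
and one for each clause. For a variable $x$, choose two non-edges of the pattern
as switches $s_x$ and $s_{\neg x}$. For a clause $c$, choose distinct edges of
the pattern as switches $s_{c,\ell}$, one for each literal $\ell$ of $c$.

\item \emph{Links.} For each clause $c$ and literal $\ell$ of $c$, form a
\emph{chain} of switches
\[
s_\ell=p_0,\ p_1,\ \ldots,\ p_{h-1},\ p_h=s_{c,\ell},
\]
where $p_1,\ldots,p_{h-1}$ are disjoint pairs of new vertices. For
$i=1,\ldots,h$, add a gadget, called \emph{link $i$}, consisting of $p_{i-1}$,
$p_i$ and $h-4$ new vertices. Place its pattern so that $p_{i-1}$ is an edge and
$p_i$ is a non-edge.

\item \emph{Guards.} Call a pair \emph{fixed} if it lies in a gadget of Step 1 or
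2 and is not a switch. Each fixed pair $uv$ lies in just one such gadget, whose
pattern gives it a status. Add $N$ gadgets, the \emph{guards} of $uv$, each
consisting of $u$, $v$ and $h-2$ new vertices. Place their patterns so that $uv$
has the opposite status.
\end{enumerate}

In the graph $G$, each fixed pair has the status given by its gadget from Step 1
or 2, and each pair of a guard other than the guarded pair follows the pattern of
that guard. All remaining pairs, including the switches, are non-edges. Let $S$
be the set of switches. There are at most $3m$ chains, so $|S|\leq 2n+3hm$, and
there are $\Oh(N(n+m))$ gadgets in total.

\begin{claim}\label{cl:sound}
If an $H$-free graph $G'$ on $V(G)$ differs from $G$ on at most $N$ pairs outside
$S$, then $\varphi$ is satisfiable.
\end{claim}
\begin{proof}
Suppose that $G'$ changes a fixed pair $uv$. Then $uv$ agrees with the patterns
of its $N$ guards, so by~\eqref{eq:avoid} each of them contains another changed
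pair, which lies in no other gadget. Together with $uv$, this makes $N+1$ changes
outside $S$, a contradiction.

So no fixed pair is changed, and in every gadget of Steps 1 and 2 the
disagreement promised by~\eqref{eq:avoid} occurs at a switch. Call a switch
\emph{on} if it is an edge of $G'$, and \emph{off} otherwise. We obtain:
\begin{itemize}
\item for each variable $x$, at least one of $s_x$ and $s_{\neg x}$ is on;
\item in each chain, if $p_{i-1}$ is on, then so is $p_i$;
\item for each clause $c$, some $s_{c,\ell}$ is off.
\end{itemize}
For each variable, pick one of its two literals whose switch is on and make that
literal false. If a false literal $\ell$ occurs in a clause $c$, then $s_\ell$ is
on, and hence so is $s_{c,\ell}$. Thus every clause has a true literal.
\cqed\end{proof}

\begin{claim}\label{cl:complete}
If $\varphi$ is satisfiable, then $G+T$ is $H$-free for some $T\subseteq S$.
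\end{claim}
\begin{proof}
Fix a satisfying assignment. For each false literal $\ell$, put into $T$ the
switch $s_\ell$ and all switches of the chains starting at it. In $G+T$, a clause
gadget induces its pattern minus at least one edge. Every other gadget differs
from its pattern on exactly one pair; for a link, this is because $T$ contains
both of its switches or neither. So each gadget induces a graph with $h$ vertices
and a number of edges other than $|E(H)|$, and this graph is $H$-free.

For $j=0,\ldots,h$, let the \emph{layer} $L_j$ be the union of the pairs $p_j$ of
all chains. These $h+1$ layers are pairwise disjoint, so any copy of $H$ misses
one of them. It therefore suffices to show that $(G+T)-L_j$ is $H$-free for each
$j$.

This graph is the union of the $H$-free \emph{pieces} induced by the gadgets with
the vertices of $L_j$ removed. Start with the pieces of the variable and clause
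gadgets, which are disjoint. Then add the links of each chain, working from both
ends towards the removed pair $p_j$:
\[
\text{variable}\to\text{link }1\to\cdots\to\text{link }j
\qquad\qquad
\text{link }j+1\leftarrow\cdots\leftarrow\text{link }h\leftarrow\text{clause}.
\]
Finally, add the guards. When it is added, link $i$ meets the earlier pieces only
in $p_{i-1}$ if $i\leq j$, and only in $p_i$ if $i>j$. A guard of $uv$ meets them
only within $\{u,v\}$. In each case the shared vertices lie in a single earlier
piece, and all pieces are induced subgraphs of $G+T$, so each step is a gluing.
By Lemma~\ref{lem:glue}, the result is $H$-free.
\cqed\end{proof}

The two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an algorithm $A$ returns solutions of size at most
$q(\OPT)\cdot\OPT$. Given $\varphi$, let $k=2n+3hm$ and apply
Lemma~\ref{lem:main} with $N=q(k)\cdot k$, which takes polynomial time. Run $A$
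on $G+S$ in the case of deletion, and on $G$ in the case of completion or
editing.

If $\varphi$ is satisfiable, then $\OPT\leq k$, since the $H$-free graph $G+T$
arises from $G+S$ by deleting $S\setminus T$, and from $G$ by adding $T$. So $A$
returns a solution of size at most $N$. If $\varphi$ is unsatisfiable, then every
solution has size more than $N$, since both inputs agree with $G$ outside $S$.
Thus $A$ decides \SAT{}, and if it runs in polynomial time, then
$\mathrm{P}=\mathrm{NP}$.

Now let $A$ run in time $2^{o(\OPT)}\cdot|V(G)|^{d}$ for a constant $d$, and fix
$\varepsilon>0$. For some constant $C$, the algorithm halts within
$C\cdot2^{\varepsilon k}\cdot|V(G)|^{d}$ steps whenever $\OPT\leq k$, and in
particular whenever $\varphi$ is satisfiable. Stop it after that many steps, and
accept if and only if it has returned a solution of size at most $N$. This solves
\SAT{} in time $2^{\varepsilon(2n+3hm)}\cdot(n+m)^{\Oh(1)}$. As $\varepsilon$ is
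arbitrary, ETH fails by Theorem~\ref{thm:sparse}.\footnote{In~\cite{BCKP}, ETH is
phrased as the absence of a $2^{o(n)}$-time algorithm. Under that phrasing, with
the usual convention that $o(\cdot)$ bounds are effective, stop $A$ at its own
time bound for $\OPT\leq k$. This solves \SAT{} in time $2^{o(n+m)}$, and
sparsification applies as before.}
\end{proof}

\section{Conclusions}\label{sec:conc}

The proof uses two properties of $H$. It must have enough edges and non-edges to
place the switches, and $H$-freeness must survive gluing. The first property
fails for a complete graph minus an edge, whose deletion problem is related
in~\cite{BCKP} to \textsc{Min Horn Deletion}. The second fails for $C_4$, $C_5$
and $P_5$, for which~\cite{BCKP} proves hardness by separate constructions. Those
results lie outside Theorem~\ref{thm:main}, and we have not reproved them. It
would be interesting to know whether they too follow from a single reduction.

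\begin{thebibliography}{99}

\bibitem{ASS17}
N.~R. Aravind, R.~B. Sandeep, and N.~Sivadasan.
Dichotomy results on the hardness of $H$-free edge modification problems.
\emph{SIAM J. Discrete Math.}, 31(1):542--561, 2017.

\bibitem{Baker94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BB22}
T.~Belova and I.~Bliznets.
Hardness of approximation for $H$-free edge modification problems: Towards a
dichotomy.
In \emph{ISAAC 2022}, volume 248 of \emph{LIPIcs}, pages 24:1--24:15, 2022.

\bibitem{BCKP}
I.~Bliznets, M.~Cygan, P.~Komosa, and M.~Pilipczuk.
Hardness of approximation for $H$-free edge modification problems.
arXiv:1606.02688, 2016. Also in \emph{APPROX/RANDOM 2016} and
\emph{ACM Trans. Comput. Theory}, 10(2), 2018.

\bibitem{Cai96}
L.~Cai.
Fixed-parameter tractability of graph modification problems for hereditary
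properties.
\emph{Inf. Process. Lett.}, 58(4):171--176, 1996.

\bibitem{CC15}
L.~Cai and Y.~Cai.
Incompressibility of $H$-free edge modification problems.
\emph{Algorithmica}, 71:731--757, 2015.

\bibitem{GH26}
L.~Gishboliner and E.~Honest.
NP-hardness of the $H$-free edge-deletion problem.
arXiv:2609.09715, 2026.

\bibitem{GKS95}
M.~C. Golumbic, H.~Kaplan, and R.~Shamir.
Graph sandwich problems.
\emph{J. Algorithms}, 19:449--473, 1995.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KW13}
S.~Kratsch and M.~Wahlstr\"om.
Two edge modification problems without polynomial kernels.
\emph{Discrete Optim.}, 10(3):193--199, 2013.

\bibitem{MS22}
D.~Marx and R.~B. Sandeep.
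Incompressibility of $H$-free edge modification problems: Towards a dichotomy.
\emph{J. Comput. Syst. Sci.}, 125:25--58, 2022.

\end{thebibliography}

\end{document}
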